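\documentclass{elsarticle}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,bm,mathrsfs}
\usepackage{tabularx}
\usepackage{tikz}
\usetikzlibrary{automata,positioning}
\usepackage{hyperref}

\newtheorem{prop}{Proposition}
\newtheorem{example}{Example}

\newcommand*{\PSPACE}{\textnormal{\textsc{PSpace}}}
\newcommand*{\EXPSPACE}{\textnormal{\textsc{ExpSpace}}}
\newcommand*{\Ftwo}{\mathbb{F}_2}
\newcommand*{\inverse}[1]{\overline{#1}}
\newcommand*{\trans}[4]{#1 \xrightarrow{\,#2/#3\,} #4}
\newcommand{\problem}[3]{%
  \par\medskip\noindent\begin{tabularx}{\textwidth}{lX}
    \textbf{Constant:} & #1\\
    \textbf{Input:}    & #2\\
    \textbf{Question:} & #3
  \end{tabularx}\par\medskip}

\begin{document}

\begin{frontmatter}
  \title{A Short Proof of \PSPACE-Completeness of the Word Problem for
    Automaton Semigroups and Automaton Groups}
\author{Claude}
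\date{Autonomous unpublished manuscript}

  \begin{abstract}
    D'Angeli, Rodaro and W\"achter constructed an automaton-inverse semigroup
    with a \PSPACE-complete word problem, and an automaton group whose word
    problem with one rational constraint is \PSPACE-complete. W\"achter and
    Wei{\ss} later removed the constraint. We give a short, self-contained
    proof of this stronger result, which implies the earlier ones. By the
    identity $(1+t)^N = 1+t^N$, valid in characteristic two when $N$ is a power
    of two, $N$ states of the lamplighter automaton can align each
    configuration of a Turing machine with the next one. A fixed acceptor then
    checks the whole computation, and a single commutator detects the outcome.
    The resulting group is solvable.

    {\noindent\scriptsize The last section lists what is proved here and what
    was known before.}
  \end{abstract}
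\end{frontmatter}

\section{Introduction}

A finite Mealy automaton describes a semigroup of transformations of words, and
an invertible one describes a group. Groups given by finitely many generators
and relations may have an undecidable word problem, but groups given by automata
cannot. Steinberg \cite{Steinberg} observed that non-deterministic linear space
suffices, and he asked whether the word problem of an automaton group can be
\PSPACE-complete.

D'Angeli, Rodaro and W\"achter \cite[Proposition~6]{DRW} proved \PSPACE-hardness
for an automaton semigroup, for an automaton-inverse semigroup and, in the
presence of a rational constraint that depends on the input, for an automaton
group. Their automaton reads the list of configurations of a Turing machine and
verifies it in many passes, one for each tape cell. The cells already treated
are marked, and to make marking invertible every symbol carries a binary
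counter. Further components deal with malformed lists. W\"achter and Wei{\ss}
\cite{WW} then answered Steinberg's question. They build on this simulation and
combine its many tests by a balanced tree of commutators in a non-solvable group,
following Barrington \cite{Barrington}. These are the only two proofs we know of.

In this paper, we reprove both results (Proposition~\ref{prop:main}) with a
simulation that has no marks, no counters and only one checking pass. As in
\cite{DRW}, the input word lists a computation. If it comes with a copy of itself
that is delayed by about the length of one configuration, its correctness is a
regular property, independent of the input of the machine. The main observation
is that an invertible automaton can produce this delay, and insert the initial
configuration at the same time (Proposition~\ref{prop:delay}). It remains to ask
whether a group element maps some word of one fixed regular language into
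another. This amounts to asking whether two group elements commute
(Proposition~\ref{prop:test}).

The ingredients have a history. The automaton used for the delay is the standard
one for lamplighter groups; it and its description by power series are due to
Grigorchuk and \.Zuk \cite{GZ} and, for general finite abelian groups, to Silva
and Steinberg \cite{SS}. The use of a commutator as a conjunction goes back at
least to Maurer and Rhodes \cite{MR}, and it is central to
\cite{Barrington,WW}. Bartholdi and Mitrofanov \cite{BM} use a single commutator
to pass from a question about a ray to the word problem of a functionally
recursive group. Permutations of one track controlled by the other tracks are
used by Salo \cite{Salo} for groups of cellular automata. We do not rely on any
result of these papers. Our contribution is the use of the lamplighter automaton
as a delay, which reduces the number of tests to two.

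\section{Preliminaries}

\paragraph{Fundamentals}
Positions in words are numbered from $0$. We view a word over a product alphabet
as a tuple of words of equal length, its \emph{tracks}. If the alphabet is a
vector space, words of equal length are added letter by letter. Maps are composed
from right to left.

\paragraph{Complexity}
Hardness refers to many-one reductions in logarithmic space. We use the existence
of complete languages, the closure of \PSPACE{} under complement, and Savitch's
theorem that non-deterministic polynomial space equals \PSPACE{}; see
\cite{Papadimitriou}.

\paragraph{Automata}
An \emph{automaton} $\mathcal{T} = (Q, \Sigma, \delta)$ has a finite set $Q$ of
states, a finite alphabet $\Sigma$ and a set $\delta$ of transitions
$\trans{q}{a}{b}{p}$ with input $a \in \Sigma$ and output $b \in \Sigma$. We only
need \emph{$\mathscr{G}$-automata}: at each state, every letter is the input of
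exactly one outgoing transition and the output of exactly one. We write
$q \circ u$ for the output of the run on $u \in \Sigma^*$ starting in $q$. A
\emph{state sequence} $\bm{g} = q_1 \dots q_n$ acts by
$\bm{g} \circ u = q_1 \circ (\dots (q_n \circ u))$. This action is bijective,
preserves length, and maps prefixes of $u$ to prefixes of $\bm{g} \circ u$.
Exchanging inputs and outputs gives the \emph{inverse} automaton
$\inverse{\mathcal{T}}$, with states $\inverse{q}$ for $q \in Q$. The sequence
$\inverse{\bm{g}} = \inverse{q_n} \dots \inverse{q_1}$ undoes the action of
$\bm{g}$.

\paragraph{Acceptors}
An \emph{acceptor} is a finite automaton in the usual sense, with initial and
final states and without output. Every regular language has a deterministic and
complete acceptor.

\paragraph{Automaton Semigroups and Groups}
For a $\mathscr{G}$-automaton $\mathcal{T}$, the states of
$\mathcal{T} \cup \inverse{\mathcal{T}}$ generate the \emph{automaton group}
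$\mathscr{G}(\mathcal{T})$. More generally, in the terminology of \cite{DRW}, the
states of a deterministic, possibly partial automaton generate an \emph{automaton
semigroup}. If the inverse automaton is deterministic too, the states of both
together generate an \emph{automaton-inverse semigroup}. Thus
$\mathscr{G}(\mathcal{T})$ is also the automaton-inverse semigroup of
$\mathcal{T}$ and the automaton semigroup of
$\mathcal{T} \cup \inverse{\mathcal{T}}$, with the same generators in all three
cases.

\begin{example}\label{ex:lamplighter}
  Let $\Gamma$ be a finite vector space over $\Ftwo$. The \emph{lamplighter
  automaton} $\mathcal{L}$ has $\Gamma$ both as its state set and as its
  alphabet. Its transitions are
  \[
    \trans{d}{a}{(a+d)}{a} \qquad (a, d \in \Gamma).
  \]
  It is a $\mathscr{G}$-automaton. For $\Gamma = \Ftwo$, it looks as follows.
  \begin{center}
    \begin{tikzpicture}[auto, shorten >=1pt, >=latex]
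      \node[state] (0) {$0$};
      \node[state, right=1.5cm of 0] (1) {$1$};
      \path[->] (0) edge[loop left] node {$0/0$} (0)
                    edge[bend left] node {$1/1$} (1)
                (1) edge[loop right] node {$1/0$} (1)
                    edge[bend left] node {$0/1$} (0);
    \end{tikzpicture}
  \end{center}
  Identify a word $x = x_0 \dots x_{\ell-1}$ with $\sum_k x_k t^k$ modulo
  $t^\ell$. The letters of $d \circ x$ are
  $x_0 + d,\ x_1 + x_0,\ x_2 + x_1, \dots$, so
  \begin{equation}\label{eq:affine}
    d \circ x = d + (1+t)\,x .
  \end{equation}
\end{example}

\section{Complexity of the Word Problem}

\paragraph{Word Problems}
The \emph{word problem} of $\mathscr{G}(\mathcal{T})$ is the following problem.
\problem
  {a $\mathscr{G}$-automaton $\mathcal{T} = (Q, \Sigma, \delta)$}
  {state sequences $\bm{g}, \bm{h}$ of $\mathcal{T} \cup \inverse{\mathcal{T}}$}
  {is $\bm{g} \circ u = \bm{h} \circ u$ for all $u \in \Sigma^*$?}
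\noindent
It stays the same problem when $\mathscr{G}(\mathcal{T})$ is regarded as an
automaton semigroup or an automaton-inverse semigroup. In the version \emph{with
a single rational constraint}, the input also contains an acceptor, and $u$ ranges
only over the words it accepts.

\subsection{Upper Bounds}

For completeness, we recall the argument of \cite{Steinberg,DRW}.

\begin{prop}\label{prop:upper}
  The word problem of an automaton group is in \PSPACE, with or without a single
  rational constraint.
\end{prop}
\begin{proof}
  To show that the answer is negative, guess $u$ letter by letter, along with a
  run of the acceptor if there is one. Store only the current states of the two
  sequences, the current state of the acceptor, and a bit telling whether the two
  outputs have differed so far. Succeed when this bit is set and the acceptor is
  in a final state. This takes linear space. Savitch's theorem and closure under
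  complement finish the proof.
\end{proof}

\subsection{Lower Bounds}

We begin with the delay. With transitions $\trans{d}{a}{d}{a}$, a state sequence
$c$ would simply map $x$ to a prefix of $cx$, as in \cite[Example~2]{DRW}. That
automaton is not invertible. The lamplighter automaton is, and it yields the same
word as the sum of its input and its output.

\begin{prop}\label{prop:delay}
  Let $N$ be a power of two and $c = c_0 \dots c_{N-1} \in \Gamma^N$. Define the
  state sequence
  \[
    \bm{g}_c = d_0 d_1 \dots d_{N-1}, \qquad
    d_i = \sum_{j<N} \binom{j}{i} c_j ,
  \]
  of $\mathcal{L}$. Then, for every $x \in \Gamma^*$, the word
  $x + (\bm{g}_c \circ x)$ is the prefix of length $|x|$ of the concatenation
  $cx$.
\end{prop}
\begin{proof}
  In characteristic two, we have $(1+t)^N = 1 + t^N$ and
  $\sum_i \binom{j}{i} (1+t)^i = (1+(1+t))^j = t^j$. Applying \eqref{eq:affine}
  $N$ times therefore gives, modulo $t^{|x|}$,
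  \[
    \bm{g}_c \circ x = \sum_{i<N} d_i (1+t)^i + (1+t)^N x
      = \sum_{j<N} c_j t^j + t^N x + x . \qedhere
  \]
\end{proof}

Next, we express a question about two regular languages as an instance of the
word problem.

\begin{prop}\label{prop:test}
  Let $\mathcal{K}$ be a $\mathscr{G}$-automaton with alphabet $A$, and let
  $R, S \subseteq A^+$ be regular. There is a $\mathscr{G}$-automaton
  $\mathcal{T}$ whose states include those of $\mathcal{K}$ and two further states
  $p$ and $q$ such that, for every state sequence $\bm{g}$ of $\mathcal{K}$,
  \[
    p \, \inverse{\bm{g}} q \bm{g} \neq \inverse{\bm{g}} q \bm{g} \, p
      \text{ in } \mathscr{G}(\mathcal{T})
    \iff \bm{g} \circ u \in S \text{ for some } u \in R .
  \]
\end{prop}
\begin{proof}
  Fix two non-commuting permutations $\alpha$ and $\beta$ of a finite set $B$, say
  $(1\,2)$ and $(2\,3)$ on $B = \{1,2,3\}$. The alphabet of $\mathcal{T}$ is
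  $A \times B$. On a word $(u, v)$, the states of $\mathcal{K}$ act on $u$ as
  before and copy $v$.

  For $X \subseteq A^+$ and a permutation $\pi$ of $B$, let $\pi_X$ be the map on
  words $(u, v)$ that applies $\pi$ to those letters $v_k$ for which
  $u_0 \dots u_k \in X$ and changes nothing else. If $X$ is regular, then $\pi_X$
  is the action of a state of a $\mathscr{G}$-automaton. Indeed, take a
  deterministic and complete acceptor for $X$, and replace each transition
  $z \xrightarrow{a} z'$ by the transitions $\trans{z}{(a,b)}{(a,b')}{z'}$ for
  $b \in B$, where $b' = \pi(b)$ if $z'$ is final and $b' = b$ otherwise. The
  initial state then acts as $\pi_X$. We complete $\mathcal{T}$ by adding disjoint
  copies of two such automata, with states $p$ and $q$ acting as $\alpha_R$ and
  $\beta_S$.

  Since $\bm{g}$ preserves lengths and prefixes, $\inverse{\bm{g}} q \bm{g}$ acts
  as $\beta_X$ for $X = \{ u \mid \bm{g} \circ u \in S \}$. Both $\alpha_R$ and
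  $\beta_X$ leave the first track unchanged. If $R \cap X = \emptyset$, they never
  act at the same position of a word, so they commute. If $u \in R \cap X$, their
  two products apply $\alpha\beta$ and $\beta\alpha$, respectively, to the last
  letter of $v$ in $(u, v)$, so they differ.
\end{proof}

We can now prove the main result.

\begin{prop}\label{prop:main}
  There is an automaton group with a \PSPACE-complete word problem. In
  particular, there are
  \begin{itemize}
    \item an automaton semigroup with a \PSPACE-complete word problem,
    \item an automaton-inverse semigroup with a \PSPACE-complete word problem, and
    \item an automaton group whose word problem with a single rational constraint
      is \PSPACE-complete.
  \end{itemize}
\end{prop}
\begin{proof}
  By Proposition~\ref{prop:upper}, only hardness remains. The group itself serves
  for all three items; for the last one, use the constraint that accepts every
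  word.

  Fix a deterministic one-tape Turing machine $\mathcal{M}$ that decides a
  \PSPACE-complete language. Its cells are indexed by $\mathbb{Z}$. An input of
  length $n$ is written from cell $0$ on, and the head starts in cell $0$ and stays
  in the cells $0, \dots, s(n)-1$, where $s(n) \geq n$ is a polynomial. We let a
  halting configuration repeat forever. As usual, the \emph{content} of a cell is
  its tape symbol, paired with the state of $\mathcal{M}$ if the head is there. By
  adding unused symbols, we may regard the possible contents as the elements of a
  finite $\Ftwo$-vector space $\Gamma$ in which $0$ is the blank. Let
  $F \subseteq \Gamma$ consist of the contents with an accepting state. There is a
  map $\tau \colon \Gamma^3 \to \Gamma$, depending only on $\mathcal{M}$, that gives
  the next content of cell $i$ from the current contents of the cells $i-1$, $i$
  and $i+1$.

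  \paragraph{The Computation as a Recurrence}
  Let $w$ be an input of length $n$, and let $N$ be the least power of two greater
  than $s(n)$. Write $\gamma_i^{(r)}$ for the content of cell $i$ at time $r$. It is
  $0$ whenever $i < 0$ or $i \geq N-1$. List the cells $-1, \dots, N-1$ at times
  $0, 1, 2, \dots$ one after another, preceded by one more blank. This gives a
  sequence $h_{-2}, h_{-1}, h_0, \dots$ with
  \[
    h_{r(N+1)+i} = \gamma_i^{(r)} \qquad (r \geq 0,\ -2 \leq i \leq N),
  \]
  where the cases $i = -2$ and $i = N$ hold because both sides are blank. Thus
  $h_{-2} = h_{-1} = 0$, and $c = h_0 \dots h_{N-1}$ is the initial configuration.
  Every $k \geq 0$ has the form $r(N+1)+i+1$ with $r \geq 0$ and
  $-1 \leq i \leq N-1$, and then $h_{k+N} = \gamma_i^{(r+1)}$. Hence
  \begin{equation}\label{eq:recurrence}
    h_{k+N} = \tau(h_{k-2}, h_{k-1}, h_k) \qquad (k \geq 0).
  \end{equation}
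  The machine accepts $w$ if and only if a letter of $F$ occurs in
  $h_N h_{N+1} \dots$, which is the list of the configurations at times $r \geq 1$.

  \paragraph{The Automaton}
  Let $A = \Gamma \times \Gamma$. Let $\mathcal{K}$ be the automaton that copies the
  first track and acts as $\mathcal{L}$ on the second. Put
  $R = \{ (x,x) \mid x \in \Gamma^+ \}$. Let $S$ consist of those $(x,y) \in A^+$ for
  which the last letter of $x$ is in $F$ and, with $z = x + y$ and
  $z_{-2} = z_{-1} = 0$,
  \begin{equation}\label{eq:check}
    x_k = \tau(z_{k-2}, z_{k-1}, z_k) \qquad (0 \leq k < |x|).
  \end{equation}
  Both languages are regular: to check \eqref{eq:check}, an acceptor only has to
  remember the last two letters of $z$. Let $\mathcal{T}$, $p$ and $q$ be given by
  Proposition~\ref{prop:test}. They depend only on $\mathcal{M}$.

  \paragraph{The Reduction}
  Let $\bm{g} = \bm{g}_c$ be as in Proposition~\ref{prop:delay}. It maps
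  $(x,x) \in R$ to $(x, \bm{g} \circ x)$, and for this pair $z$ is the prefix of
  length $|x|$ of $cx$. So \eqref{eq:check} says that the word $cx$, preceded by two
  blanks, obeys the recurrence \eqref{eq:recurrence}. By induction on $k$, this
  holds if and only if $x$ is a prefix of $h_N h_{N+1} \dots$. Therefore, $\bm{g}$
  maps some word of $R$ into $S$ if and only if such a prefix ends in a letter of
  $F$. By Proposition~\ref{prop:test},
  \begin{equation}\label{eq:reduction}
    p \, \inverse{\bm{g}} q \bm{g} \neq \inverse{\bm{g}} q \bm{g} \, p
      \text{ in } \mathscr{G}(\mathcal{T})
    \iff \mathcal{M} \text{ accepts } w .
  \end{equation}
  The two state sequences can be computed from $w$ in logarithmic space. Indeed,
  $N \leq 2s(n)$, each $c_j$ can be read off from $w$, and, by Lucas' theorem,
  $\binom{j}{i}$ is odd exactly if every binary digit of $i$ is at most the
  corresponding digit of $j$. So the complement of the word problem is
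  \PSPACE-hard, and hence so is the word problem.
\end{proof}

Hardness of the corresponding uniform problems, where the automaton is part of the
input, follows by always supplying the automaton just constructed.

We close with two further consequences of the construction. The second recovers
the refinements obtained in \cite{WW}. In the \emph{compressed word problem}, each
state sequence is given by a straight-line program, that is, by a context-free
grammar generating exactly one word.

\begin{prop}\label{prop:further}
  The following holds.
  \begin{enumerate}
    \item There is a solvable automaton group, of derived length at most four, with
      a \PSPACE-complete word problem.
    \item There is a $\mathscr{G}$-automaton over a binary alphabet whose group has a
      \PSPACE-complete word problem and an \EXPSPACE-complete compressed word
      problem.
  \end{enumerate}
\end{prop}
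\begin{proof}
  For the first claim, take the group above with $B = \{1,2,3\}$. Forgetting the
  $B$-track defines a homomorphism onto $\mathscr{G}(\mathcal{L})$. By
  \eqref{eq:affine}, this group consists of maps $x \mapsto (1+t)^j x + f$ with
  $j \in \mathbb{Z}$ and $f \in \Gamma[[t]]$, so it is metabelian. An element of the
  kernel permutes each letter of the $B$-track in a way that depends only on its
  position and on the other tracks. So the kernel embeds in a Cartesian power of the
  symmetric group $S_3$ and is metabelian as well.

  \paragraph{Compression}
  Let $\mathcal{M}$ use the first letter of its input to choose between a machine
  for a \PSPACE-complete language and one for an \EXPSPACE-complete language. The
  proof of \eqref{eq:reduction} works for every power of two $N$ that exceeds $n$
  and the space used on $w$. Inputs of the first kind show \PSPACE-hardness as
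  before. For inputs of the second kind, take $N = 2^{e(n)}$ with a suitable
  polynomial $e$. Since $c_j = 0$ for $j \geq n$, we have $d_i = 0$ for $i \geq n$,
  and so $\bm{g} = d_0 \dots d_{n-1} \, \inverse{0}^{\,n} \, 0^N$ in the group. The
  power $0^N$ and its inverse are obtained by $e(n)$ squarings each. Hence
  straight-line programs for both sides of \eqref{eq:reduction} can be computed in
  logarithmic space. The compressed word problem is in \EXPSPACE{} because we can
  expand the programs and apply Proposition~\ref{prop:upper}.

  \paragraph{The Binary Alphabet}
  In Proposition~\ref{prop:test}, use $B = \Ftwo^2$ with the non-commuting
  permutations $\alpha(b,b') = (b+1,b')$ and $\beta(b,b') = (b,b'+b)$. With
  $\Gamma = \Ftwo^m$, a letter of $\Gamma \times \Gamma \times B$ is a block of $2m+2$
  bits. In every transition of $\mathcal{T}$, each output bit is the corresponding
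  input bit plus a function of the state and the earlier input bits of the block.
  So a binary $\mathscr{G}$-automaton can simulate $\mathcal{T}$ bit by bit: its
  states are the pairs of a state of $\mathcal{T}$ and the part of the current block
  read so far. Identify each state of $\mathcal{T}$ with the pair whose second entry
  is empty. Every binary word is a prefix of a sequence of whole blocks, so two
  state sequences of $\mathcal{T} \cup \inverse{\mathcal{T}}$ are equal in the new
  group if and only if they are equal in $\mathscr{G}(\mathcal{T})$. Both lower bounds
  therefore carry over, and the upper bounds hold for every automaton group.
\end{proof}

\section*{Summary of the contributions of this paper}
\begin{itemize}
  \item We observe that the lamplighter automaton implements a delay of length $2^e$
    with arbitrary initial content (Proposition~\ref{prop:delay}).
  \item We reduce the question whether a group element maps some word of one fixed
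    regular language into another to a single commutation relation
    (Proposition~\ref{prop:test}).
  \item From these two facts, we obtain a short proof of the main theorem of
    \cite{DRW}, in the stronger form without constraints due to \cite{WW}
    (Proposition~\ref{prop:main}).
  \item The same construction gives the results of \cite{WW} on binary alphabets and
    compressed words. It also gives a solvable example, which we have not seen in
    the literature (Proposition~\ref{prop:further}).
\end{itemize}

\end{document}
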